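\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{On Riesz products as multipliers into martingale $SL^\infty$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Martingale square functions, Riesz products, correction theorems}
\subjclass[2020]{60G42, 60G46}

\begin{abstract}
A.~Tselishchev proved that, for any filtration, a function $0\le f\le 1$ admits a multiplier $0\le m\le 1$ such that $mf$ keeps a fixed part of the mean of $f$ and has a bounded square function. The usual and the conditional square functions required two different constructions. We show that one normalized Riesz product serves for both, and that both bounds follow from a single telescoping sum. By iteration we also obtain a correction theorem for the two square functions.
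\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $(\F_n)_{n\ge0}$ is a filtration on a probability space $(\Omega,\F,\PP)$ which starts from the trivial sigma-algebra and generates $\F$. Functions are measurable, and relations between them hold almost everywhere. We write $\E_n=\E(\,\cdot\,|\F_n)$ and $\Delta_n=\E_n-\E_{n-1}$. The square function and the conditional square function of $g\in L^2$ are
$$
S(g)=\Big(\sum_{n\ge1}|\Delta_n g|^2\Big)^{1/2},\qquad
\sigma(g)=\Big(\sum_{n\ge1}\E_{n-1}|\Delta_n g|^2\Big)^{1/2},
$$
and $SL^\infty$ consists of those $g$ for which $S(g)$ is bounded.

A function $0\le f\le1$ may fail to lie in $SL^\infty$. For the dyadic filtration, where $S=\sigma$, Jones and M\"uller \cite{JM} (see also \cite[Theorem 1.3.8]{Mul}) constructed a multiplier $0\le m\le 1$ such that $S(mf)\le C$ and $\E(mf)\ge c\,\E f$. Tselishchev \cite[Theorems 1 and 2]{Ts} extended this to all filtrations, with $c=e^{-\|f\|_\infty}$. He found one multiplier with $\sigma(mf)^2\le18$ and another one with $S(mf)^2\le C$. Our main purpose is to give a short proof of the following statement, which contains both of these theorems.

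\begin{theorem}\label{main}
For every function $0\le f\le1$ there is a function $m:\Omega\to[0,1]$ such that
$$
\E(mf)\ge e^{-\|f\|_\infty}\E f,\qquad \sigma(mf)^2\le4,\qquad S(mf)^2\le17.
$$
Namely, with the convention $0/0=0$, one can take
\begin{equation}\label{product}
m=e^{\E f-\|f\|_\infty}\prod_{n\ge1}\frac{1+\Delta_nf}{1+\E_{n-1}|\Delta_nf|^2/\E_{n-1}f}.
\end{equation}
\end{theorem}

The general plan of the proof comes from \cite{JM} and \cite{Ts}. The multiplier is built factor by factor, each factor preserves the conditional mean, and the product decays as the square function of $f$ accumulates. In \cite{Ts} the factors are
$$
\exp\big(\Delta_nf-\alpha_n\E_{n-1}|\Delta_nf|^2\big)\ \text{ for }\sigma,\qquad
\exp\big(\Delta_nf-\beta_n|\Delta_nf|^2\big)\ \text{ for }S.
$$
The first choice calls for a lower bound on $\alpha_n$ and a separate lemma on conditional variances. For the second one, the functions $\beta_n$ are in general obtained by weak* compactness.

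What we change is that $1+\Delta_nf$ takes the place of $e^{\Delta_nf}$. That is, we use a Riesz product, the discrete form of the stochastic exponential \cite{DD}, and normalize it as in the multiplicative Doob decomposition. The martingale differences of $mf$ can then be computed exactly. Moreover, $1+x\le e^x(1-x^2/4)$ on $[-1,1]$, so the decay which the $\beta_n$ had to supply is present from the start. No coefficients remain to be chosen, and the multiplier is explicit for every filtration.

The third theorem of \cite{Ts} is a correction theorem for $S$, derived there from an abstract result of Kislyakov \cite{Kis}. Its analogue for $\sigma$ is asked for in \cite[Problem~1]{Ts}. As a supplement, we prove both without using \cite{Kis}.

\begin{theorem}\label{corr}
If $\|f\|_\infty\le1$ and $0<\eps\le1$, then there is a function $g$ with
$$
|g|+|f-g|=|f|,\qquad \PP\{f\ne g\}\le\eps\|f\|_1,
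$$
such that $S(g)$ and $\sigma(g)$ do not exceed $C(1+\log\eps^{-1})$, where the constant $C$ is absolute.
\end{theorem}

It is remarked in \cite{Ts} that iterating the multiplier theorems leads to a logarithmic bound. To get the equality $g=f$ on a large set, we also truncate the remainder at each step. This device is known: see \cite{Mul2}, where it is taken from Sundberg \cite{Sun}.

Section~2 contains the whole proof of Theorem~\ref{main}; the only result it quotes is the martingale convergence theorem. Theorem~\ref{corr} is proved in Section~3, and Section~4 lists two questions.

\section{Proof of Theorem~\ref{main}: a Riesz product}

\subsection{Outline of proof}

Put
$$
M=\|f\|_\infty,\quad f_n=\E_nf,\quad d_n=\Delta_nf,\quad s_n=\E_{n-1}d_n^2,\quad b_n=1+\frac{s_n}{f_{n-1}}.
$$
We have $0\le f_n\le M\le1$, so $|d_n|\le1$ and $s_n\le 1$. On the $\F_{n-1}$-measurable set $\{f_{n-1}=0\}$ the nonnegative function $f_n$ has zero integral, so $d_n=s_n=0$ and $b_n=1$ there. Hence on all of $\Omega$
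\begin{equation}\label{b}
b_nf_{n-1}=f_{n-1}+s_n,\qquad b_n\ge1+s_n.
\end{equation}
The partial products $m_n$ of \eqref{product} are given by
$$
m_0=e^{f_0-M},\qquad m_n=a_n(1+d_n),\quad\text{where}\quad a_n=m_{n-1}/b_n.
$$
All these functions are nonnegative, and $a_n$ is $\F_{n-1}$-measurable.

In Subsection~2.2 we check that $m_n\le1$, that $m=\lim m_n$ exists, and that
\begin{equation}\label{sum}
\sum_{n\ge1}a_n\big(s_n+d_n^2/4\big)\le1.
\end{equation}
In Subsection~2.3 we check that $\E(mf)=m_0f_0$ and that
\begin{equation}\label{diff}
\Delta_n(mf)=a_n\big((1+f_n)d_n-s_n\big),\qquad \E_{n-1}\big[(1+f_n)d_n\big]=s_n.
\end{equation}

The theorem follows at once. First, $\E(mf)=m_0f_0\ge e^{-M}\E f$. Next, $a_n\le m_{n-1}\le1$, and a conditional variance is at most the conditional second moment, so \eqref{diff} gives
$$
\E_{n-1}|\Delta_n(mf)|^2\le a_n^2\,\E_{n-1}\big[(1+f_n)^2d_n^2\big]\le4a_ns_n.
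$$
Finally, by \eqref{diff}, the Cauchy--Schwarz inequality and the bound $s_n^2\le s_n$,
$$
|\Delta_n(mf)|^2\le a_n^2\big(s_n+2|d_n|\big)^2\le17a_n\big(s_n+d_n^2/4\big).
$$
Summing over $n$ and using \eqref{sum}, we get $\sigma(mf)^2\le4$ and $S(mf)^2\le17$.

\subsection{Convergence and proof of the inequality \eqref{sum}}

For $|x|\le1$ we have
$$
1-(1+x)e^{-x}=x^2\int_0^1te^{-tx}\,dt\ge x^2\int_0^1te^{-t}\,dt=\Big(1-\frac2e\Big)x^2\ge\frac{x^2}4.
$$
Let $w_n=e^{M-f_n}m_n$, so that $w_0=1$ and $w_n\ge m_n\ge0$. By the last inequality and \eqref{b},
$$
w_{n-1}-w_n=e^{M-f_{n-1}}a_n\big(b_n-(1+d_n)e^{-d_n}\big)\ge a_n\big(s_n+d_n^2/4\big).
$$
The left-hand side telescopes, which proves \eqref{sum}. We also see that $w_n$ decreases. Therefore $m_n\le w_n\le1$, and since $f_n\to f$, the functions $m_n=e^{f_n-M}w_n$ converge.

\subsection{Proof of the identities \eqref{diff}}

The second identity holds because $(1+f_n)d_n=(1+f_{n-1})d_n+d_n^2$ and $\E_{n-1}d_n=0$. By \eqref{b},
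$$
m_nf_n-m_{n-1}f_{n-1}=a_n\big((1+d_n)f_n-b_nf_{n-1}\big)=a_n\big((1+f_n)d_n-s_n\big).
$$
The operator $\E_{n-1}$ annihilates the right-hand side, so $(m_nf_n)$ is a martingale. It is bounded and converges to $mf$, whence $\E_n(mf)=m_nf_n$ for all $n\ge0$. This gives $\E(mf)=m_0f_0$ and the first identity in \eqref{diff}. Theorem~\ref{main} is proved.

\section{Proof of Theorem~\ref{corr}: iteration}

\subsection{Reduction to one step}

Let $N(g)=\max\{\|S(g)\|_\infty,\|\sigma(g)\|_\infty\}$. By Minkowski's inequality and its conditional version, $N$ is subadditive. We shall iterate the following lemma, whose proof is given in the next subsection.

\begin{lemma}\label{step}
If $t>0$ and $|h|\le t$, then there is a function $\mu:\Omega\to[0,1]$ such that $\|h-\mu h\|_1\le\frac23\|h\|_1$ and $N(\mu h)\le9t$.
\end{lemma}

Put $t_k=\min\{1,\,8\eps^{-1}(3/4)^k\}$ for $k\ge0$, and let $h_0=f$. Given $h_k$ with $|h_k|\le t_k$, take the function $\mu_k$ provided by the lemma and set
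$$
g_k=\mu_kh_k,\qquad B_{k+1}=\{|h_k-g_k|>t_{k+1}\},\qquad h_{k+1}=(h_k-g_k)\one_{\Omega\setminus B_{k+1}}.
$$
Then $|h_{k+1}|\le t_{k+1}$, and we may continue. The series $g=\sum_{k\ge0}g_k$ converges in $L^\infty$, so each $\Delta_n$ can be applied to it termwise, and
$$
N(g)\le\sum_{k\ge 0}N(g_k)\le9\sum_{k\ge0}t_k\le C(1+\log\eps^{-1}).
$$
Indeed, at most $1+\log_{4/3}(8/\eps)$ of the numbers $t_k$ equal $1$, and the others add up to at most $4$.

At each point the numbers $g_k$ and $h_k$ are nonnegative multiples of $f$, and $|g_k|\le|h_k|-|h_{k+1}|$, with equality outside $B_{k+1}$. Since $h_k\to0$, summation shows that $|g|+|f-g|=|f|$ and that $g=f$ outside $\bigcup_{k\ge1}B_k$.

By induction, $\|h_k\|_1\le\|h_{k-1}-g_{k-1}\|_1\le(2/3)^k\|f\|_1$. If $t_k=1$, then $\PP(B_k)=0$. Otherwise Chebyshev's inequality gives $\PP(B_k)\le\frac\eps8(8/9)^k\|f\|_1$. As $\sum_{k\ge1}(8/9)^k=8$, we conclude that $\PP\{f\ne g\}\le\eps\|f\|_1$.

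\subsection{Proof of Lemma~\ref{step}}

By homogeneity we may take $t=1$. If $h$ is real, let $m_+$ and $m_-$ be the multipliers of Theorem~\ref{main} for its positive and negative parts. Put $\mu=m_+$ on $\{h\ge0\}$ and $\mu=m_-$ elsewhere. This function works because $1-e^{-1}<2/3$ and $2\sqrt{17}<9$. Thus for real $f$ Theorem~\ref{corr} is proved, and constructively.

For complex $h$ we turn to duality, as is customary for correction theorems \cite{Kis}. We use the following case of Ky Fan's minimax theorem \cite{Fan}. Let $K$ be a weakly compact convex set in a Hilbert space and $V$ a convex set. If $L:K\times V\to\mathbb R$ is convex and norm continuous in the first variable and concave in the second, then $\min_K\sup_VL=\sup_V\min_KL$. We take $K=\{\mu\in L^2:0\le\mu\le1\}$, $V=\{v\in L^\infty:v\ge0\}$ and
$$
L(\mu,v)=\E\big[(1-\mu)|h|\big]+\E\big[v\,(Q(\mu h)-4)\big],\qquad Q(u)=S(u)^2+\sigma(u)^2.
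$$
The hypotheses hold, since $\E[vQ(\mu h)]$ is a nonnegative quadratic form in $\mu$ bounded by $2\|v\|_\infty\|\mu\|_2^2$.

Given $v\in V$, put $v_n=\E_nv$, $\tau=\inf\{n\ge0:v_n>1/3\}$, $\mu=\one_{\{\tau=\infty\}}$ and $u=\mu h$. Doob's inequality gives $\E[(1-\mu)|h|]\le\PP\{\tau<\infty\}\le3\E v$. Since $\E_nu=0$ on $\{\tau\le n\}$, we have $\Delta_nu=0$ on $\{\tau<n\}$ and $|\Delta_nu|\le1$ on $\{\tau=n\}$. Hence
\begin{multline*}
\E[vQ(u)]=\sum_{n\ge1}\E\big[(v_n+v_{n-1})|\Delta_nu|^2\big]\\
\le\frac23\sum_{n\ge1}\E|\Delta_nu|^2+\sum_{n\ge1}\E\big[v_n\one_{\{\tau=n\}}\big]\le\frac23\|u\|_2^2+\E v\le\frac23\|h\|_1+\E v.
\end{multline*}
So $L(\mu,v)\le\frac23\|h\|_1$. By the minimax theorem, a single $\mu\in K$ satisfies this inequality for all $v\in V$. The choice $v=0$ gives $\|h-\mu h\|_1\le\frac23\|h\|_1$. Large multiples of $\one_{\{Q(\mu h)>4\}}$ give $Q(\mu h)\le4$, so that $N(\mu h)\le2$. This completes the proof.

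\section{Open problems}

\textbf{Problem 1.} Formula \eqref{product} relies on the positivity of $f$. Is there a similar formula for the multiplier in Lemma~\ref{step} when $h$ is complex-valued?

\textbf{Problem 2.} We have not addressed the questions on the Muckenhoupt class $A_\infty$ raised in \cite[Problems 2 and 3]{Ts}. For which filtrations does the product \eqref{product} belong to the martingale class $A_\infty$ for every $0\le f\le1$?

\end{document}
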